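\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\Oh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sol}{\mathrm{Sol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\title{Listing Permutation Patterns Is as Easy as Finding One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An occurrence of a pattern $\sigma$ of length $k$ in a permutation $\pi$ of length $n$ is a subsequence of $\pi$ ordered like $\sigma$.
For fixed $k$, Guillemot and Marx showed how to find one occurrence in linear time.
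Counting occurrences appears to be much harder: Dudek and Gawrychowski proved that already for $k=4$ it is equivalent to counting 4-cycles in sparse graphs.
We ask where the difficulty begins.

We prove that listing has the same complexity as finding.
For every pattern, the occurrences can be enumerated deterministically with constant delay after linear preprocessing.
In particular, $X$ of them can be listed in $2^{\Oh(k^2)}(n+X)$ time, which is optimal for fixed $k$ and matches the best known dependence on $k$ for finding a single one.
With randomisation, all occurrences can be listed in output-linear expected time and linear space.

We also prove that counting can be hard only when every pattern is frequent.
If the rarest pattern of length $k$ occurs $t$ times, then all $k!$ patterns can be counted in $2^{\Oh(k^2)}(n+\sqrt{nt})$ time.
For $k=4$ we give a combinatorial algorithm that takes $\Ot(n(1+t/n)^{8/45})$ time.\footnote{$\Ot(\cdot)$ suppresses factors polylogarithmic in $n$.}
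The exponent $8/45\approx0.178$ cannot be lowered below $1/6\approx0.167$, in any polynomial range of $t$, without a truly subcubic combinatorial algorithm for triangle detection.
\end{abstract}

\section{Introduction}\label{se:intro}

A permutation $\pi$ contains a pattern $\sigma$ if some subsequence of $\pi$ has the same relative order as $\sigma$.
There are three basic algorithmic tasks: to find such a subsequence, to list all of them, and to count them.
Throughout, $n$ is the length of $\pi$ and $k$ is the length of $\sigma$.

The first task is well understood.
It is NP-hard when $k$ is unbounded~\cite{BBL}, but Guillemot and Marx~\cite{GM} solved it in $2^{\Oh(k^2\log k)}n$ time, and Fox~\cite{Fox} improved this to $2^{\Oh(k^2)}n$.
Their algorithm rests on the theorem of Marcus and Tardos~\cite{MT} that a matrix avoiding a fixed permutation matrix is sparse.
The algorithm tries to decompose $\pi$, and if it fails, then $\pi$ must contain every pattern of length $k$.
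This settles the decision problem, but leaves us with just one occurrence.

Counting is the task that matters in nonparametric statistics~\cite{BD,EZL}.
The \emph{$k$-profile} of $\pi$ is the vector of the counts of all $k!$ patterns of length $k$.
Even-Zohar and Leng~\cite{EZL} counted eight of the 4-patterns, now called \emph{trivial}, in $\Ot(n)$ time, and asked for the complexity of the whole 4-profile.
Dudek and Gawrychowski~\cite{DG} proved that counting any of the sixteen \emph{non-trivial} 4-patterns is equivalent to counting 4-cycles in a graph with $n$ edges.
The algorithm of~\cite{VWWY} then gives the exponent $(4\omega-1)/(2\omega+1)$, where $\omega$ is the exponent of matrix multiplication.
This is $16/11<1.455$ for the recently announced bound $\omega\le 9/4$~\cite{OpenAI}.
In the other direction, the exponent is at least $4/3$ under the following conjecture, which goes back to Yuster and Zwick~\cite{YZ}.

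\begin{conjecture}[\cite{DKS}]\label{conj}
Detecting a 4-cycle in a graph with $m$ edges requires $m^{4/3-o(1)}$ time.
\end{conjecture}

So for 4-patterns finding is easy, while counting is as hard as a graph problem for which even finding is believed to be hard.
Listing lies between the two tasks, and it is not obvious which of them it resembles.
The usual way to list solutions with a decision algorithm is to restrict each element of the pattern to a set of candidates and branch.
This does not work here, because the restricted problem is W[1]-hard~\cite{GM}.

\begin{question}\label{q:list}
Can the occurrences of every fixed pattern be listed in time linear in the size of the input and the output?
\end{question}

The hard instances of~\cite{DG} have a huge number of occurrences, almost all of which cancel in an inclusion--exclusion formula.
One may wonder if this is an artefact of the reduction.

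\begin{question}\label{q:count}
How does the complexity of counting depend on the number of occurrences?
\end{question}

\paragraph{Related work.}
Berendsohn, Kozma and Marx~\cite{BKM} counted $k$-patterns in $n^{k/4+o(k)}$ time and showed that the problem is as hard as counting subgraphs with $\Theta(k)$ edges.
See~\cite{Gaspers,Kozma} for recent improvements in the exponent and in the regime of long patterns.
Beniamini and Lavee~\cite{BL} computed the 5-profile in $\Ot(n^{7/4})$ time and the 7-profile in $\Ot(n^2)$ time.
The work closest to Question~\ref{q:list} is by Ben-Eliezer, Mitrovi\'c and Srivastava~\cite{BMS}.
They approximate the count in near-linear time for $k\le5$, and their method also lists occurrences for these lengths, with polylogarithmic overhead.
Opler~\cite{Opler} gave evidence that for large $k$ even very coarse approximation is hard, so a general listing algorithm cannot be expected to come from approximate counting.
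Ben-Eliezer and Even~\cite{BE} study patterns under range queries.
If $\pi$ avoids some fixed pattern, then it has bounded twin-width, and enumeration with constant delay follows from a meta-theorem of Gajarsk\'y et al.~\cite{GPPT}.
We are not aware of an earlier output-linear algorithm for arbitrary $\pi$ and $\sigma$.

\paragraph{Listing cycles in graphs.}
Abboud et al.~\cite{AKLS} and Jin and Xu~\cite{JX} list the $t$ 4-cycles of a graph in $\Ot(m^{4/3}+t)$ time.
They use \emph{supersaturation}: a graph dense enough to slow the algorithm down has so many cycles that the output pays for the work.
We borrow this idea.
Under Conjecture~\ref{conj}, the term $m^{4/3}$ is unavoidable for graphs.
We show that no such term is needed for permutations.

\paragraph{Our contribution.}
We write $\#_\sigma(\pi)$ for the number of occurrences of $\sigma$ in $\pi$, and $\Oh_k(\cdot)$ hides a factor of $2^{\Oh(k^2)}$.
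Our main result answers Question~\ref{q:list}.

\begin{theorem}\label{thm:list}
There is a deterministic algorithm that, given $\pi$, $\sigma$ and $X$, lists $\min(X,\#_\sigma(\pi))$ distinct occurrences of $\sigma$ in $\Oh_k(n+X)$ time.
Moreover, all occurrences can be enumerated without repetition, with $\Oh_k(1)$ delay, after $\Oh_k(n)$ preprocessing.
\end{theorem}

The case $X=1$ is the theorem of Guillemot, Marx and Fox.
The memory used for enumeration grows with the output.
This can be avoided if we only care about the total time.

\begin{theorem}\label{thm:space}
There is a Las Vegas algorithm that reports every occurrence of $\sigma$ in $\pi$ exactly once, in $\Oh_k(n+\#_\sigma(\pi))$ expected time and $\Oh_k(n)$ working space.
\end{theorem}

For Question~\ref{q:count}, we show that counting is polynomially faster than listing, and that a single rare pattern makes all patterns easy.
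Let $t_k(\pi)$ be the smallest entry of the $k$-profile of $\pi$.

\begin{theorem}\label{thm:count}
The $k$-profile of $\pi$ can be computed deterministically in $\Oh_k\bigl(n+\sqrt{n\cdot t_k(\pi)}\bigr)$ time.
Given $\sigma$ and $X$, the value $\min(X,\#_\sigma(\pi))$ can be computed in $\Oh_k(n+\sqrt{nX})$ time.
\end{theorem}

For 4-patterns we determine the dependence on the number of occurrences almost exactly, as far as combinatorial algorithms are concerned.
As usual, this informal term refers to algorithms that do not use fast matrix multiplication.

\begin{theorem}\label{thm:four}
The 4-profile of $\pi$ can be computed by a deterministic combinatorial algorithm in $\Ot(n+n^{37/45}t^{8/45})$ time, where $t=t_4(\pi)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix a non-trivial 4-pattern $\sigma$, $\alpha\in(1,4]$ and $\eps>0$.
Suppose that $\sigma$ can be counted in $\Oh(n^{1+(\alpha-1)/6-\eps})$ time in permutations with $\Oh(n^\alpha)$ occurrences of $\sigma$.
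Then triangles in $N$-node graphs can be counted in $\Oh(N^{3-\eps'})$ time for some $\eps'>0$.
The reduction is combinatorial.
\end{theorem}

For $t=n^\alpha$, the threshold in Theorem~\ref{thm:lower} is $n^{5/6}t^{1/6}$.
A truly subcubic combinatorial algorithm for triangles would give one for Boolean matrix multiplication~\cite{VWW}.
Theorem~\ref{thm:four} beats the worst-case bound $n^{16/11}$ whenever $t\le n^{3.55}$.

We do not determine the worst-case exponent of the 4-profile, and we neither prove nor refute Conjecture~\ref{conj}.
Our counting algorithms give no improvement when every pattern occurs $\Theta(n^k)$ times.

\paragraph{Overview of the methods.}
Like Guillemot and Marx, we view $\pi$ as a set of points and repeatedly merge adjacent rows and columns.
Unlike them, we do not bound the number of nonempty cells in a row by a constant, but let it follow the current density.
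If at some moment there are $s$ rows and columns with $d$ nonempty cells each on average, then dynamic programming spends about $sd^k$ time on this step.
On the other hand, if $d$ exceeds a constant, then every pattern has about $sd^{2k-1}$ occurrences or more.
As $sd\le n$, the first quantity is at most the geometric mean of $n$ and the second.
This is the source of the bound $\sqrt{nt}$.

To report the first occurrences quickly, we abandon the merging as soon as it certifies more occurrences than we need.
The certificate is a smaller set of points, on which we start again.
To save space, we split the points randomly until the tables fit in linear memory.
Finally, for 4-patterns, an unbalanced version of the same counting argument restricts the degrees in the graphs constructed in~\cite{DG}.

\section{Preliminaries}

We work in the word RAM with words of $\Theta(k\log n)$ bits, and assume $k\ge2$ and $X\le n^k$.
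A permutation $\pi$ is identified with the set of points $\{(i,\pi(i)):i\in[n]\}$.
Every point set $P$ below is a subset of this set, stored sorted by both coordinates.
An \emph{occurrence} of $\sigma$ in $P$ is a tuple $(p_1,\dots,p_k)$ of points of $P$ such that for all $a<b$,
\begin{equation}\label{eq:order}
p_a\text{ is to the left of }p_b,\qquad\text{and}\qquad p_a\text{ is below }p_b\iff\sigma(a)<\sigma(b).
\end{equation}
The number of occurrences is denoted by $\#_\sigma(P)$.

\paragraph{Divisions.}
A \emph{division} of $P$ consists of a partition of $P$ into \emph{columns} of horizontally consecutive points and a partition into \emph{rows} of vertically consecutive points.
Rows and columns are called \emph{lines}.
A \emph{cell} is a nonempty intersection of a row and a column, and the \emph{degree} of a line is the number of its cells.
An occurrence is \emph{spread} if its points lie in $k$ distinct rows and $k$ distinct columns.

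\subsection{Dense Divisions}

The only external result needed for Theorems~\ref{thm:list}--\ref{thm:count} is the following.

\begin{theorem}[Marcus and Tardos~\cite{MT}, Fox~\cite{Fox}]\label{thm:mt}
There is an explicit integer $c=c_k=2^{\Oh(k)}$ such that every division with at most $s$ rows, at most $s$ columns and more than $cs$ cells has a spread occurrence of every $k$-pattern.
\end{theorem}

We may assume $c\ge k$.
The sampling argument familiar from the crossing lemma turns one occurrence into many.
Bounds of this kind are known for square matrices, see~\cite{FG}; we need the rectangular version as well.

\begin{lemma}\label{le:super}
Suppose that $Q$ consists of $m$ points in distinct cells of a division with at most $r$ rows and at most $s$ columns, and $m\ge4c\max(r,s)$.
Then for every $k$-pattern $\sigma$,
\[
\#_\sigma(Q)\ \ge\ \frac m2\left(\frac{m^2}{16c^2rs}\right)^{k-1}.
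\]
\end{lemma}

\begin{proof}
Independently keep each row with probability $\xi=4cs/m$ and each column with probability $\eta=4cr/m$.
A point survives if both its lines are kept.
Let $N$ be the number of spread occurrences in $Q$; each of them survives with probability $(\xi\eta)^k$.
Delete one point from every surviving spread occurrence.
By Theorem~\ref{thm:mt}, the number of remaining points is at most $c$ times the number of kept lines.
Taking expectations,
\[
\xi\eta m-(\xi\eta)^kN\ \le\ c(\xi r+\eta s)\ =\ \frac{8c^2rs}{m}\ =\ \frac{\xi\eta m}{2}.
\]
Hence $N\ge m/(2(\xi\eta)^{k-1})$, as claimed.
\end{proof}

\section{Counting Patterns}\label{se:count}

In this section we build a sequence of coarser and coarser divisions that does not depend on the pattern.
We first bound its weight in terms of the number of occurrences, and then show that the weight bounds the cost of dynamic programming.

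Let $P$ be a set of $n$ points.
In the division $\DD_0$ every line is a single point.
Given $\DD_i$, let $s_i$ be the larger of its number of rows and its number of columns, let $m_i$ be its number of cells, and let $d_i=m_i/s_i\ge1$.
If $s_i=1$ we stop.
Otherwise, choose a direction with $s_i$ lines, and form $\lfloor s_i/2\rfloor$ disjoint pairs of adjacent lines in this direction.
We obtain $\DD_{i+1}$ by merging every pair whose degrees sum to at most $8d_i$.
The resulting sequence $\DD_0,\dots,\DD_h$ is the \emph{hierarchy} of $P$, and its \emph{weight} is
\[
W(P)=\sum_{i=0}^h s_id_i^k .
\]

\begin{lemma}\label{le:hier}
The hierarchy has the following properties.
\begin{enumerate}[(i)]
\item $s_{i+1}\le s_i$ and $s_{i+2}\le\frac45s_i$. In particular, $h=\Oh(\log n)$ and $\sum_{i\ge j}s_i\le10s_j$.
\item Every line of $\DD_i$ has degree at most $\Delta_i=8\max_{j\le i}d_j$, and $\sum_is_i\Delta_i^k=\Oh_k(W(P))$.
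\item $\DD_{i+1}$ can be computed from $\DD_i$ in $\Oh(m_i)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at least $s_i/3$ pairs, and fewer than $s_i/8$ of them have total degree above $8d_i=8m_i/s_i$.
So more than $s_i/5$ pairs are merged.
If the other direction has more than $\frac45s_i$ lines, then it is chosen in the next step and shrinks by the same factor.

(ii) A line created in step $j$ has degree at most $8d_j$, and later merges in the other direction do not increase its degree.
By (i),
\[
\sum_is_i\Delta_i^k\le8^k\sum_jd_j^k\sum_{i\ge j}s_i\le10\cdot8^k\,W(P).
\]

(iii) For every cell we store the indices of its two lines and one of its points.
We renumber the lines, radix sort the cells, and identify those with equal indices.
This also tells us which one or two cells of $\DD_i$ make up each cell of $\DD_{i+1}$.
\end{proof}

The next definition singles out the levels that are expensive compared to a budget $X$.

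\begin{definition}
Level $i$ is \emph{$X$-rich} if $d_i\ge8c$ and $s_i(d_i/8c)^{2k-1}>X$.
\end{definition}

\begin{lemma}\label{le:rich}
For every $X\ge0$:
\begin{enumerate}[(a)]
\item If level $i$ is $X$-rich and $Q$ contains one point from each of at least half of the cells of $\DD_i$, then $\#_\sigma(Q)>X$ for every $k$-pattern $\sigma$.
\item The sum of $s_id_i^k$ over the levels that are not $X$-rich is $\Oh_k(n+\sqrt{nX})$.
\end{enumerate}
Consequently, $W(P)=\Oh_k\bigl(n+\sqrt{n\cdot\#_\sigma(P)}\bigr)$ for every $k$-pattern $\sigma$.
\end{lemma}

\begin{proof}
(a) We have $|Q|\ge s_id_i/2\ge4cs_i$, so Lemma~\ref{le:super} gives
\[
\#_\sigma(Q)\ge\frac{s_id_i}{4}\left(\frac{d_i}{8c}\right)^{2k-2}=2c\,s_i\left(\frac{d_i}{8c}\right)^{2k-1}>X.
\]

(b) The levels with $d_i<8c$ contribute at most $10n(8c)^k$.
If $X=0$, there are no other levels to consider.
Otherwise put $\mu=(8c)^{2k-1}X$.
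Each remaining level satisfies both $s_id_i\le n$ and $s_id_i^{2k-1}\le\mu$.
With $s^*=(n^{2k-1}/\mu)^{1/(2k-2)}$, these two inequalities give, respectively,
\[
s_id_i^k\le\sqrt{n\mu}\left(\frac{s^*}{s_i}\right)^{k-1}
\qquad\text{and}\qquad
s_id_i^k\le\sqrt{n\mu}\left(\frac{s_i}{s^*}\right)^{\frac{k-1}{2k-1}} .
\]
We use the first bound when $s_i\ge s^*$ and the second when $s_i<s^*$.
Both exponents are at least $1/3$, so by Lemma~\ref{le:hier}(i) the sum is dominated by geometric series and is $\Oh(\sqrt{n\mu})$.

For the last claim, take $X=\#_\sigma(P)$. By (a), no level is $X$-rich.
\end{proof}

We now turn to the dynamic programming, which is a variant of the one in~\cite{GM}.
We record it as a circuit of disjoint unions and Cartesian products, a standard representation in enumeration~\cite{ABJM}.
It does no harm to restrict each element of the pattern to a set of candidates, and this will be useful later.

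\begin{lemma}\label{le:dp}
Let $Q_1,\dots,Q_k\subseteq P$ be sets with constant-time membership tests.
The occurrences $(p_1,\dots,p_k)$ of $\sigma$ with $p_a\in Q_a$ for all $a$ can be counted in $\Oh_k(W(P))$ time.
For any $X$, we can report $X$ of them, or all if there are fewer, in $\Oh_k(W(P))$ working space and in time $\Oh_k(W(P))$ plus $\Oh_k(1)$ per reported occurrence.
\end{lemma}

\begin{proof}
The hierarchy is built in $\Oh(\sum_im_i)=\Oh(W(P))$ time.
A \emph{placement} at level $i$ is a map $f$ from a nonempty set $I\subseteq[k]$ to the cells of $\DD_i$.
Join $a,b\in I$ by an edge if $f(a)$ and $f(b)$ share a line, and call $f$ \emph{connected} if this graph is connected.
Let $\Sol(f)$ be the set of tuples $(p_a)_{a\in I}$ with $p_a\in f(a)\cap Q_a$ that satisfy~\eqref{eq:order} for all $a<b$ in $I$.
The division $\DD_h$ has a single cell, so the required set is $\Sol(f)$ for the unique placement of $[k]$ at level $h$, which is connected.

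\emph{The recurrence.}
A connected placement $f$ at level $0$ maps all of $I$ to one point $p$.
Then $\Sol(f)$ has one element if $I=\{a\}$ and $p\in Q_a$, and is empty otherwise.

Now let $f$ be a connected placement at level $i+1$.
It has at most $2^k$ \emph{refinements}, that is, placements $g$ at level $i$ with $g(a)\subseteq f(a)$ for all $a\in I$.
The set $\Sol(f)$ is the disjoint union of the sets $\Sol(g)$.
Let $I_1,\dots,I_\ell$ be the connected components of a refinement $g$.
If $a$ and $b$ belong to different components, then $g(a)$ and $g(b)$ lie in different rows and different columns.
Whether $p_a$ and $p_b$ satisfy~\eqref{eq:order} is then determined by the cells alone.
If some such pair fails, then $\Sol(g)$ is empty.
Otherwise
\[
\Sol(g)=\Sol(g|_{I_1})\times\dots\times\Sol(g|_{I_\ell}),
\]
and every factor comes from a connected placement at level $i$.

\emph{Building the circuit.}
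The elements of a connected placement can be ordered so that each, except the first, shares a line with an earlier one.
There are at most $s_i\Delta_i$ choices for the first cell and at most $2k\Delta_i$ for each further cell.
We can thus generate all connected placements at level $i$, possibly with repetitions, in $k^{\Oh(k)}s_i\Delta_i^k$ time.
A placement is encoded by a $k$-tuple of integers not exceeding $m_i\le s_i\Delta_i$.
Radix sort therefore removes the repetitions, and links every factor in the recurrence to its placement, within the same bound summed over the levels.
By Lemma~\ref{le:hier}(ii), this takes $\Oh_k(W(P))$ time in total.

We obtain a circuit of depth at most $2h$ whose gates are inputs, disjoint unions and products.
All the numbers $|\Sol(f)|\le n^k$ are computed in one bottom-up pass.
In the same pass we delete the gates whose sets are empty and bypass the gates with one child.
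Every remaining union or product has at least two children, all nonempty.

\emph{Reporting.}
We run a depth-first search whose state is a partial tuple and a list of at most $k$ pending gates.
Initially, only the output gate is pending.
If no gate is pending, we report the tuple.
Otherwise we take the first pending gate.
An input gate sets one coordinate of the tuple, a product gate is replaced by all its children, and a union gate is replaced by each of its children in turn.

There are no dead ends, and the leaves of the search tree are in bijection with the occurrences.
A root-to-leaf path handles $k$ input gates and at most $k-1$ product gates, and has length at most $k(2h+1)$.
Suppose that we stop at the $X$-th leaf.
Then the search has visited at most $(2k-1)X$ nodes that handle inputs or products.
Every visited node that handles a union either has two visited children or lies on the last path, so there are at most $X+k(2h+1)$ of them.
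Each node takes $\Oh(k)$ time, and $h=\Oh(n)=\Oh(W(P))$.
\end{proof}

The first part of Theorem~\ref{thm:count} follows at once.
We apply Lemma~\ref{le:dp} with $Q_a=P$ to each of the $k!$ patterns, and bound $W(P)$ by Lemma~\ref{le:rich} using the rarest one.

\section{Listing Patterns}\label{se:list}

Lemmas~\ref{le:rich} and~\ref{le:dp} already list all occurrences in $\Oh_k(n+\#_\sigma(P))$ time.
However, the weight of the hierarchy may be far larger than $n$, and nothing is reported until the circuit is complete.
The following lemma replaces $P$ by a subset that is just large enough.

\begin{lemma}\label{le:subset}
Given $P$ and $X$, in $\Oh_k(n+\sqrt{nX})$ time we can find $Q\subseteq P$ such that $W(Q)=\Oh_k(n+\sqrt{nX})$, and either $Q=P$ or $\#_\sigma(Q)>X$ for every $k$-pattern $\sigma$.
\end{lemma}

\begin{proof}
Start with $Q=P$ and build the hierarchy of $Q$ level by level.
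If no level is $X$-rich, return $Q$; its weight is bounded by Lemma~\ref{le:rich}(b).
Otherwise stop at the first $X$-rich level $i$.
Replace $Q$ by the stored points of any $\lceil m_i/2\rceil$ cells of $\DD_i$, and start again.
By Lemma~\ref{le:rich}(a), the new set has more than $X$ occurrences of every pattern.

An attempt on $q$ points only processes levels that are not $X$-rich, so it takes $\Oh_k(q+\sqrt{qX})$ time.
This includes filtering the two sorted lists of points.
The next attempt has $\lceil m_i/2\rceil\le\frac23q$ points, so the total time is $\Oh_k(n+\sqrt{nX})$.
\end{proof}

We have $\min(X,\#_\sigma(Q))=\min(X,\#_\sigma(P))$.
Applying Lemma~\ref{le:dp} to $Q$ thus proves the second part of Theorem~\ref{thm:count}.
As $\sqrt{nX}\le n+X$, it also proves the first part of Theorem~\ref{thm:list}.
To bound the delay we use doubling and buffering, as in the ``cheater's lemma'' of Carmeli and Kr\"oll~\cite{CK}.

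\begin{proof}[Proof of Theorem~\ref{thm:list}]
It remains to prove the second part.
Let $X_j=2^jn$.
In stage $j=0,1,\dots$ we list $\min(X_j,\#_\sigma(\pi))$ occurrences, discard those found in earlier stages, and append the rest to a queue.
The earlier lists have total length below $X_j$, and occurrences are $k$-tuples over $[n]$, so radix sort finds the repetitions in $\Oh(kX_j)$ time.
Stage $j$ therefore takes at most $TX_j$ steps, for some $T=\Oh_k(1)$.
The first stage that lists fewer than $X_j$ occurrences has found all of them and is the last one.

Stage $0$ is the preprocessing.
We then run the remaining stages, pausing every $4T$ steps to output one element of the queue.
If stage $j$ is not the last one, then by its end at least $X_j$ distinct occurrences have entered the queue.
Stage $j+1$ ends fewer than $2TX_{j+1}=4TX_j$ steps after the preprocessing, and by then fewer than $X_j$ outputs have been requested.
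So the queue is never empty when an output is due.
After the last stage we output what is left in it.
\end{proof}

To prove Theorem~\ref{thm:space}, we split the task whenever its circuit would be too large.
The subtasks have candidate sets, so they may be expensive even when they report nothing.
We charge their cost to \emph{all} occurrences among their points.
If the splitting is random, then on average an occurrence is charged only $\Oh_k(1)$ times at each depth.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $t=\#_\sigma(P)$.
Arrange the points in a uniformly random order and halve this list recursively.
For $2^j\le n$, this gives $2^j$ \emph{parts} at depth $j$, each with at most $\lceil n/2^j\rceil$ points.
A \emph{task} at depth $j$ is a tuple $(Q_1,\dots,Q_k)$ of such parts, not necessarily distinct.
It has to report the occurrences with $p_a\in Q_a$ for all $a$.
Its point set $Q=Q_1\cup\dots\cup Q_k$ has at most $q_j=2kn/2^j$ elements.
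We start with the only task at depth $0$.

To process a task at depth $j$, we build the hierarchy of $Q$.
If no level is $2^jn$-rich, then
\[
W(Q)=\Oh_k\Bigl(q_j+\sqrt{q_j2^jn}\Bigr)=\Oh_k(n),
\]
and we report the occurrences with Lemma~\ref{le:dp}.
Otherwise we stop at the first such level, discard the hierarchy, and \emph{split} the task.
That is, we recursively process the $2^k$ tasks obtained by replacing each $Q_a$ with one of its halves.
If $2^j\ge n/2$, then $|Q|\le2k<8c$ and no level is rich.
So the recursion stays at depths with $2^j\le n$, and every occurrence is reported exactly once.
At any time we store one hierarchy, one circuit, and the point sets of the tasks on the stack.
This is $\Oh_k(n+\sum_jq_j)=\Oh_k(n)$ words.

Apart from the $\Oh_k(1)$ time per reported occurrence, a task costs $\Oh_k\bigl(|Q|+\sqrt{|Q|\cdot\#_\sigma(Q)}\bigr)$ by Lemma~\ref{le:rich}, whether it is split or not.
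This includes extracting the sorted point sets of its children.
The root thus costs $\Oh_k(n+t)$.
Let $S_j$ be the sum of $\#_\sigma(Q)$ over all $2^{jk}$ tasks at depth $j$, visited or not.
A fixed occurrence lies in the point set of a fixed task with probability at most $(q_j/n)^k$, so
\[
\mathbb{E}[S_j]\le2^{jk}(q_j/n)^k\,t=(2k)^kt .
\]
By Lemma~\ref{le:rich}(a), a task that is split at depth $j$ has $\#_\sigma(Q)>2^jn$.
There are thus at most $S_j/(2^jn)$ such tasks, and the point sets of their children have total size $\Oh_k(S_j/4^j)$.
By the Cauchy--Schwarz inequality, the visited tasks at depth $j+1$ cost
\[
\Oh_k\Bigl(S_j/4^j+\sqrt{S_jS_{j+1}/4^j}\Bigr)=\Oh_k\bigl((S_j+S_{j+1})/2^j\bigr).
\]
Summing over $j$ and taking expectations gives $\Oh_k(t)$.
\end{proof}

\section{Counting 4-Patterns with Few Occurrences}\label{se:four}

In this section $k=4$.
A \emph{layered graph} has four classes of nodes $V_1,\dots,V_4$, and its edges form four bipartite \emph{layers}, one between each two cyclically consecutive classes.
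A \emph{cycle} has one node in each class, and its weight is the product of the weights of its edges.
If a point set is cut into quadrants by a horizontal and a vertical line, then an occurrence is \emph{4-partite} if it has a point in each quadrant.
We use both reductions of Dudek and Gawrychowski, in the following form.

\begin{lemma}[{\cite[Lemma 3.3]{DG}}]\label{le:dg1}
Counting a 4-pattern in $\pi$ reduces in $\Ot(n)$ time to counting its 4-partite occurrences in a collection of subsets of the points, each cut into quadrants.
The collection is the union of $\Oh(\log^2n)$ families of pairwise disjoint sets.
\end{lemma}

Here the sets are the intersections of the points with dyadic rectangles, and a family consists of the rectangles of one shape.

\begin{lemma}[{\cite[Lemmas 3.1, 4.1 and 4.3]{DG}}]\label{le:dg2}
For every non-trivial 4-pattern $\sigma$ there are a constant $\ell$ and signs $e_1,\dots,e_\ell$ with the following property.
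Given an unweighted layered graph with $m$ edges, one can compute combinatorially, in $\Ot(m)$ time, permutations $\pi_1,\dots,\pi_\ell$ of length at most $m$ such that the number of cycles is $\sum_ie_i\#_\sigma(\pi_i)$.
\end{lemma}

We also recall how 4-partite occurrences turn into cycles~\cite[Lemma 4.2]{DG}.
Trivial patterns have no such occurrences.
For a non-trivial pattern, four points from distinct quadrants of a set $P$ form an occurrence exactly when four comparisons have prescribed outcomes.
These compare the two left points and the two right points by their $x$-coordinates, and the two top points and the two bottom points by their $y$-coordinates.
Build a balanced binary tree on the relevant coordinates in each of the four half-planes.
Each comparison is decided at a unique node, which has one of the two points in each of its subtrees.

Fix the depths of the four deciding nodes, and take the tree nodes at these depths as the classes of a layered graph.
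The weight of an edge is the number of points of the corresponding quadrant that lie in the prescribed subtrees of both its endpoints; edges of weight zero are omitted.
The number of 4-partite occurrences is the total weight of the cycles, summed over the $\Oh(\log^4n)$ choices of depths.
The point that matters for us is that the nodes of a class are disjoint intervals.
Hence \emph{the edges of a layer are distinct cells of a division of a subset of $P$}, and Lemma~\ref{le:super} applies to every subgraph of a layer.

Fix such a set $P$ and any 4-pattern $\tau$, and put
\[
\nu=|P|,\qquad\beta=\bigl(1+\#_\tau(P)/\nu\bigr)^{1/6},\qquad L=\lceil\log_2\nu\rceil+1,\qquad G=128c^2L^2 .
\]
The algorithm will not need to know $\tau$ or $\beta$.
We first show that a layer cannot have large degrees on both sides.

\begin{lemma}\label{le:pieces}
In $\Ot(\nu)$ time, every layer can be partitioned into $\Oh(L^3)$ \emph{pieces} with the following property.
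A piece with $m$ edges comes with bounds $p$ and $q$ on the degrees on its two sides, such that
\begin{equation}\label{eq:piece}
\min(p,q)\le G\qquad\text{or}\qquad pq\le G\beta^2(\nu/m)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $M$ edges are still unassigned.
For some power of two $p$, the rows with degree in $(p/2,p]$ are incident to at least $M/L$ of them; keep only those edges.
For some power of two $q$, the columns with degree in $(q/2,q]$ in the resulting subgraph are incident to $m\ge M/L^2$ edges.
These edges form the next piece.
After $\Oh(L^3)$ rounds no edges are left.

The piece uses at most $2M/p\le2L^2m/p$ rows and at most $2m/q$ columns.
If $\min(p,q)>G$, then $m$ is at least $4c$ times either number.
Choosing one point for each edge, Lemma~\ref{le:super} gives
\[
\nu\beta^6\ge\#_\tau(P)\ge\frac m2\left(\frac{pq}{64c^2L^2}\right)^3,
\]
which implies the second alternative in~\eqref{eq:piece}.
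\end{proof}

It is now enough to consider graphs with a single piece in each layer.
We show that such a graph has few paths of length two or few paths of length three.

\begin{lemma}\label{le:cycles}
If every layer is a piece, then the total weight of the cycles can be computed in $\Ot(\nu\beta^{16/15})$ time.
\end{lemma}

\begin{proof}
There are two elementary methods.
The first chooses two opposite classes and lists the paths of length two that cross each of them, from one neighbouring class to the other.
It sums the weights of the paths by their endpoints, and takes the inner product of the two tables.
The second lists the paths of length three that avoid a chosen layer, and looks up the closing edge.
Each method runs in time $\Ot(\nu)$ plus $\Ot(1)$ per path.
The numbers of paths can be computed from the degrees, so we can run the cheapest of the six options.

Let $\lambda=\beta^{1/15}$.
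Call a class \emph{expensive} if it is crossed by more than $G\nu\lambda\beta$ paths of length two.
If some two opposite classes are both inexpensive, then the first method is fast enough.
Otherwise there are two adjacent expensive classes, say $V_1$ and $V_2$.
Denote the layers $V_1V_2$, $V_2V_3$ and $V_4V_1$ by $A$, $B$ and $D$.
Let $m_A,m_B,m_D\le\nu$ be their sizes, and let $a_i,b_i,d_i$ be their degree bounds at $V_i$.
Put $\rho=\nu/m_A\ge1$.
Since $V_1$ and $V_2$ are expensive,
\begin{equation}\label{eq:exp}
m_Da_1,\quad m_Ad_1,\quad m_Ba_2,\quad m_Ab_2\quad>\quad G\nu\lambda\beta .
\end{equation}
In particular, $a_1,a_2>G\lambda\beta\ge G$.
By~\eqref{eq:piece} for $A$, we get $a_1a_2\le G\beta^2\rho^{1/3}$, and therefore
\[
\rho\ge\lambda^6\qquad\text{and}\qquad a_1\le\beta\rho^{1/3}/\lambda .
\]
Substituting in~\eqref{eq:exp} gives $\nu/m_D\le\rho^{1/3}/\lambda^2$ and $d_1>G\lambda\beta\rho\ge G$.
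Now~\eqref{eq:piece} for $D$ shows that either $d_4\le G$ or
\[
d_4\le\frac{G\beta^2(\nu/m_D)^{1/3}}{d_1}\le\beta\rho^{-8/9}\lambda^{-5/3}\le\beta\lambda^{-7}.
\]
By symmetry, $b_3\le\max(G,\beta\lambda^{-7})$ as well.
A path of length three that avoids $A$ consists of an edge between $V_3$ and $V_4$, extended at both ends.
The number of such paths is at most
\[
\nu\,b_3d_4=\Ot(\nu\beta^2\lambda^{-14})=\Ot(\nu\beta^{16/15}),
\]
so the second method is fast enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\tau$ be the rarest 4-pattern in $\pi$.
For every pattern and every set $P$ from Lemma~\ref{le:dg1}, we apply Lemma~\ref{le:cycles} to all choices of the four depths and the four pieces.
There are polylogarithmically many choices, so $P$ takes $\Ot\bigl(|P|+|P|^{37/45}\#_\tau(P)^{8/45}\bigr)$ time.
Within a family of disjoint sets we have $\sum|P|\le n$ and $\sum\#_\tau(P)\le t$.
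H\"older's inequality bounds the time for a family by $\Ot(n+n^{37/45}t^{8/45})$, and there are $\Oh(\log^2n)$ families.
\end{proof}

For the lower bound we cut a triangle instance into many small ones, as in~\cite{VWW}.
We then place the corresponding permutations side by side so that no occurrence uses two of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\delta=3(\alpha-1)/(\alpha+5)\in(0,1]$ and $d=\lceil N^\delta\rceil$.
Split the nodes of the given graph into $\Oh(N/d)$ groups of size at most $d$.
For each ordered triple of groups, form a layered graph in which $V_1,V_2,V_3$ are copies of the three groups and $V_4$ is another copy of the first.
The layer $V_4V_1$ joins the two copies of each node, and the other layers follow the edges of the graph.
These $\Oh(N^3/d^3)$ layered graphs have $\Oh(d^2)$ edges each, and their total number of cycles is six times the number of triangles.

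Apply Lemma~\ref{le:dg2} to each of them.
The pattern $\sigma$ cannot be both a direct sum and a skew sum of two nonempty permutations, as its first element would be both smaller and larger than its last.
Suppose that it is not a direct sum; the other case is symmetric.
For $i\in[\ell]$, let $\Pi_i$ be the direct sum of the permutations $\pi_i$ over all the layered graphs, padded with blocks of length one to a common length $n=\Theta(N^{3-\delta})$.
Every occurrence of $\sigma$ in $\Pi_i$ lies inside one block.
Hence $\sum_ie_i\#_\sigma(\Pi_i)$ is six times the number of triangles, and
\[
\#_\sigma(\Pi_i)=\Oh\bigl((N^3/d^3)\cdot d^8\bigr)=\Oh(N^{3+5\delta})=\Oh(n^\alpha).
\]
The construction takes $\Ot(N^{3-\delta})$ time.
Since $(3-\delta)(\alpha-1)/6=\delta$, the assumed algorithm computes the $\ell$ counts in $\Oh(N^{3-\eps(3-\delta)})$ time.
\end{proof}

\end{document}
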